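# A short coupling proof of the infinite limit of random permutations avoiding a pattern of length three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pinsky determined the coordinatewise limit of a uniform $\tau$-avoiding permutation for every $\tau\in S_3$ except $321$. Park and Rizzolo proved convergence for all six patterns using the local limit theorem for conditioned Galton–Watson trees. We give a short, self-contained proof for all six patterns, with Pinsky's explicit limits. One inequality between Catalan numbers shows that exactly uniform avoiders of all sizes can be built from the same i.i.d. sequence of moves. They converge almost surely, and the limit can be read off from the moves.

## 1. Introduction

### Notation

Let $S_n(\tau)$ be the set of permutations of $\{1,\dots,n\}$ avoiding $\tau\in S_3$, and let $\mu_n^\tau$ be the uniform measure on it. The set $S_0(\tau)$ consists of the empty permutation. Let $\mathbb N^*=\mathbb N\cup\{\infty\}$ be the one-point compactification of $\mathbb N=\{1,2,\dots\}$. Extend each permutation of length $n$ by fixing all $j>n$. Then $\mu_n^\tau$ is a measure on the space of $\mathbb N^*$-valued sequences with no repeated finite value. This space carries the topology of coordinatewise convergence.

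We treat permutations as words. We write $|w|$ for length, $*$ for concatenation, and $\infty^k$ for $k$ copies of $\infty$. The word $w+a$ is obtained by adding $a$ to every entry of $w$, with $\infty+a=\infty$. For any sequence $(V_m)$, put $T^V_m=V_1+\dots+V_m$ and $T_0^V=0$.

Let $C_n=\frac1{n+1}\binom{2n}n$, and let $X$ have the law
$$P(X=i)=\frac{C_i}{2\cdot4^i},\qquad i\ge0. \tag{1}$$
A *geometric* variable takes the value $k\ge1$ with probability $2^{-k}$. Fix $\tau$, and let the following variables, for $m\ge1$, all be independent:

- $A_m$ is a random permutation whose length $X_m$ has the law (1), and which is uniform on $S_{X_m}(\tau)$ given $X_m$;
- $\hat X_m$ is distributed as $X+1$;
- $Y_m$ and $Y'_m$ are geometric, and $\chi$ is uniform on $\{0,1\}$.

### The theorems

**Theorem 1** (Pinsky [4]). *For $\tau\ne321$, the measures $\mu_n^\tau$ converge weakly to the law of the following sequence $\xi$. In (a)–(c), $\xi=b_1*b_2*\cdots$.*

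*(a) For $\tau=312$,*
$$b_m=(A_m+v_m)*v_m,\qquad v_m=T^Y_m+T^X_{m-1}.$$
*Almost surely $\xi$ is an injection $\mathbb N\to\mathbb N$ that is not onto.*

*(b) For $\tau=231$,*
$$b_m=(A_m+T^X_{m-1})*\infty.$$
*Almost surely $\xi$ maps onto $\mathbb N^*$.*

*(c) For $\tau=213$, we have $b_m=\infty^{X_m}*v_m$, where $v_1<v_2<\cdots$ are the elements of*
$$\bigcup_{l\ge0}\Big(\{T^Y_l+1,\dots,T^Y_{l+1}\}+T^{\hat X}_{T^{Y'}_{l+1-\chi}}\Big).$$
*Almost surely $\xi$ takes the value $\infty$ and omits some positive integer.*

*(d) For $\tau=132$ and $\tau=123$, we have $\xi=(\infty,\infty,\dots)$.*

Parts (a)–(c) are Theorems 1–3 of [4], and (d) is Proposition 1 there. Pinsky's blocks $\Pi_I^\tau$ are our shifted $A_m$. His set $I^{(\chi)}$ is the set in (c), with $Y^{(1)}=Y$ and $Y^{(2)}=Y'$.

For the last pattern, let $x$ be a finite or infinite sequence of distinct positive integers. A *record* of $x$ is an entry larger than all earlier entries. Write down a new sequence $\Phi(x)$ from left to right: copy each record, and replace each other entry by the least positive integer not yet written.

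For a finite permutation $\pi$, put $\pi\oplus x=\pi*(x+|\pi|)$. A nonempty finite or infinite permutation $\pi$ is *indecomposable* if $\max(\pi_1,\dots,\pi_i)>i$ whenever $1\le i<|\pi|$.

**Theorem 2** ([3], with Proposition 2 of [4]). *The measures $\mu_n^{321}$ converge weakly to the law of $\Phi(\xi)$, where $\xi$ is as in Theorem 1(a). This law has the representation*
$$B_1\oplus\dots\oplus B_{G-1}\oplus Z.$$
*Here $G$ is geometric, and the $B_k$ are i.i.d. and independent of $G$. The length of $B_k$ is distributed as $X+1$, and given its length $B_k$ is a uniform indecomposable $321$-avoider. Almost surely $Z$ is an indecomposable $321$-avoiding permutation of $\mathbb N$.*

### Previous proofs

I know of two earlier proofs.

Pinsky [4] splits a permutation at its smallest or largest entry, conditions repeatedly on the positions of the splits, and takes iterated limits. He notes that a complete proof along these lines is "extremely tedious". He carries out the first steps for $312$ and explains $231$ and $213$ verbally. For $321$ he identifies the finite blocks $B_k$ and leaves convergence open.

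Park and Rizzolo [3] prove convergence for all six patterns, and show that the $321$ limit is a permutation of $\mathbb N$. They encode avoiders by plane trees and invoke the local convergence of conditioned Galton–Watson trees to the size-biased tree. They then extend the encodings to infinite trees, prove that the extensions are continuous, and apply Skorokhod's representation theorem. Their limits are expressed as functions of the infinite tree.

### What is new

The contribution here is the proof. Both earlier arguments obtain an independent structure in the limit $n\to\infty$. We show that it can be built in exactly at every finite $n$. The inequality (3) below, which comes down to the fact that $4^{-n}\binom{2n}n$ decreases, replaces both the iterated limits of [4] and the tree limit theorem and continuity arguments of [3].

No trees, Catalan asymptotics or subsequences are needed. Beyond elementary probability, the only fact we quote is that $C_n$ solves the Catalan recurrence. The pattern $321$, the hardest case in [3], becomes a corollary of $312$. As a by-product, Section 4 gives an explicit error bound for the first $o(n)$ entries, which is not in [3] or [4].

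The other ingredients are classical. The splitting in Step 1 is the standard one (see Knuth [2]) and is also Pinsky's starting point. The moves in Step 2 correspond to the steps along the spine of Kesten's infinite binary tree. Topping up a sub-probability measure is the usual Doeblin coupling device. Up to symmetry, $\Phi$ is the bijection of Simion and Schmidt [5], and the same filling rule is used in [3].

## 2. The patterns 312, 231, 213 and 132

Fix one of these four patterns. Put
$$u_n=4^{-n}\binom{2n}n=\prod_{i=1}^n\Big(1-\frac1{2i}\Big),\qquad\text{so that}\qquad C_n=\frac{4^nu_n}{n+1}.$$
The sequence $u_n$ decreases from $u_0=1$ to $0$, and $u_i-u_{i+1}=u_i/(2i+2)=C_i/(2\cdot4^i)$. Hence (1) is a probability law, with $P(X\ge n)=u_n$.

### Step 1. Splitting

For $\alpha\in S_i(\tau)$, $\beta\in S_j(\tau)$ and $n=i+j+1$, define $\langle\alpha,\beta\rangle$ as follows.

| $\tau$ | $\langle\alpha,\beta\rangle$ |
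|---|---|
| 312 | $(\alpha+1)*1*(\beta+i+1)$ |
| 231 | $\alpha*n*(\beta+i)$ |
| 213 | $(\alpha+j+1)*1*(\beta+1)$ |
| 132 | $(\alpha+j)*n*\beta$ |

*For $n\ge1$, this is a bijection from the pairs $(\alpha,\beta)$ with $i+j=n-1$ onto $S_n(\tau)$.*

For $312$, this says that a permutation avoids $312$ if and only if the words on the two sides of $1$ avoid $312$ and every left entry is smaller than every right entry. The condition is necessary, since a left entry, the entry $1$, and a smaller right entry form a $312$. It is also sufficient. In an occurrence of $312$ the first entry exceeds the last and neither equals $1$, so the whole occurrence would lie on one side of $1$. The other three rows follow by reversal and complementation.

Thus $|S_n(\tau)|$ satisfies the Catalan recurrence, and so equals $C_n$.

### Step 2. The coupling

A *move* is a pair $g=(s,\gamma)$, where $s\in\{L,R\}$ is its *side* and $\gamma$ is a possibly empty $\tau$-avoider. It acts on $\tau$-avoiders by
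$$(L,\gamma):\ \rho\mapsto\langle\gamma,\rho\rangle,\qquad\qquad (R,\gamma):\ \rho\mapsto\langle\rho,\gamma\rangle .$$
It increases the length by $c=|\gamma|+1$, which we call its *size*.

Let $g_k=(s_k,\gamma_k)$, $k\ge1$, be i.i.d. moves with
$$P\big(g_k=(s,\gamma)\big)=4^{-|\gamma|-1}.$$
Equivalently, $s_k$ is a fair coin and $\gamma_k$ is an independent copy of $A_1$. Let $c_k$ be the size of $g_k$, and put $W_k=c_1+\dots+c_k$.

**Lemma.** *There are random permutations $\sigma_n$, $n\ge0$, defined jointly with the moves, such that $\sigma_n$ is uniform on $S_n(\tau)$ and, whenever $W_k\le n$,*
$$\sigma_n=g_1(g_2(\cdots g_k(\rho)\cdots))\quad\text{for some }\rho\in S_{n-W_k}(\tau).$$

*Proof.* Let $U_1,U_2,\dots$ be i.i.d. uniform on $[0,1]$ and independent of the moves. By induction on $n$ we construct, for every $k\ge1$, a uniform element $\sigma_{n,k}$ of $S_n(\tau)$ that depends only on $(g_l,U_l)_{l\ge k}$ and satisfies
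$$\sigma_{n,k}=g_k(\sigma_{n-c_k,\,k+1})\qquad\text{if }c_k\le n. \tag{2}$$
The lemma then follows by taking $\sigma_n=\sigma_{n,1}$ and iterating (2).

Let $\sigma_{0,k}$ be empty. For $n\ge1$, take (2) as the definition on the event $\{c_k\le n\}$. Fix $\pi=\langle\alpha,\beta\rangle\in S_n(\tau)$, with $|\alpha|=i$ and $|\beta|=j$. By Step 1, rule (2) produces $\pi$ in exactly two ways: $g_k=(L,\alpha)$ and $\sigma_{j,k+1}=\beta$, or $g_k=(R,\beta)$ and $\sigma_{i,k+1}=\alpha$. By independence and the induction hypothesis, the total probability of these is
$$p(\pi)=\frac{4^{-i-1}}{C_j}+\frac{4^{-j-1}}{C_i}
=\frac1{4^n}\Big(\frac{j+1}{u_j}+\frac{i+1}{u_i}\Big)
\le\frac{n+1}{4^nu_n}=\frac1{C_n}. \tag{3}$$
The deficits $1/C_n-p(\pi)$ are therefore nonnegative, and they sum to $P(c_k>n)>0$. On the remaining event $\{c_k>n\}$, use $U_k$ to choose $\sigma_{n,k}=\pi$ with probability proportional to the deficit of $\pi$. Every $\pi$ now has probability exactly $1/C_n$. ∎

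### Step 3. Convergence

By the table in Step 1, each move $g$ has a *head* $h$ and a *shift* $d\ge0$, not depending on $\rho$, with the following property. The word $g(\rho)$ begins with $h*(\rho+d)$, where each $\infty$ in $h$ stands for some integer greater than $|\rho|$. The head of an $R$-move is empty. The other data, for a move of size $c$, are:

| $\tau$ | head of $(L,\gamma)$ | shift of $(L,\gamma)$ | shift of $(R,\gamma)$ |
|---|---|---|---|
| 312 | $(\gamma+1)*1$ | $c$ | $1$ |
| 231 | $\gamma*\infty$ | $c-1$ | $0$ |
| 213 | $\infty^{c-1}*1$ | $1$ | $c$ |
| 132 | $\infty^{c}$ | $0$ | $c-1$ |

Let $h_k$ and $d_k$ be the head and shift of $g_k$. Applying this property $k$ times in the Lemma shows that, for every $n\ge W_k$, the permutation $\sigma_n$ begins with
$$h_1*(h_2+d_1)*\dots*(h_k+d_1+\dots+d_{k-1}), \tag{4}$$
where each $\infty$ stands for an integer greater than $n-W_k$.

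Almost surely there are infinitely many $L$-moves, so any given position is covered by (4) for some $k$. Fixing that $k$ and letting $n\to\infty$, we conclude that almost surely, in every coordinate,
$$\sigma_n\longrightarrow\xi:=h_1*(h_2+d_1)*(h_3+d_1+d_2)*\cdots. \tag{5}$$
Hence $\mu_n^\tau$ converges weakly to the law of $\xi$.

### Step 4. Pinsky's formulas

It remains to rewrite (5) in the notation of Theorem 1. For $132$, every entry of $\xi$ is $\infty$.

For the other patterns, let $t_1<t_2<\cdots$ be the indices of the $L$-moves, and put $t_0=0$. Set $A_m=\gamma_{t_m}$ and $X_m=|A_m|$, and let $\hat X_m$ be the size of the $m$-th $R$-move. Given the sides $(s_k)$, the $A_m$ and $\hat X_m$ are independent, with the laws required in Theorem 1. In particular they are independent of the sides.

The $m$-th nonempty factor $b_m$ of (5) is the head of $(L,A_m)$, raised by the shifts of the preceding $m-1$ $L$-moves and $t_m-m$ $R$-moves.

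**(a) $\tau=312$.** The total shift is $T^X_{m-1}+t_m-1$. The gaps $Y_m=t_m-t_{m-1}$ are independent and geometric, and $t_m=T_m^Y$. This gives the stated $b_m$. Its values are $v_m,\dots,v_m+X_m$, and $v_{m+1}=v_m+X_m+Y_{m+1}$. So $\xi$ is finite-valued and injective. It skips a value whenever $Y_{m+1}\ge2$, which almost surely occurs.

**(b) $\tau=231$.** The total shift is $T^X_{m-1}$, which gives the stated $b_m$. Its values are $T^X_{m-1}+1,\dots,T^X_m$ and $\infty$. These cover $\mathbb N^*$, since $T^X_m\to\infty$ almost surely.

**(c) $\tau=213$.** The total shift is $m-1+T^{\hat X}_{t_m-m}$. Hence
$$b_m=\infty^{X_m}*v_m,\qquad v_m=m+T^{\hat X}_{t_m-m}.$$
Let $\chi$ be the indicator of $\{s_1=L\}$. Let $Y_l$ and $Y'_l$ be the lengths of the $l$-th run of $L$'s and the $l$-th run of $R$'s. For a fair coin these variables are all independent, and the run lengths are geometric.

If $T^Y_l<m\le T^Y_{l+1}$, then the $m$-th $L$ is preceded by exactly $l+1-\chi$ runs of $R$'s. So $t_m-m=T^{Y'}_{l+1-\chi}$, and the increasing sequence $(v_m)$ lists the stated set. Almost surely some $X_m$ is positive and some $v_m$ exceeds $m$. Thus $\xi$ takes the value $\infty$ and omits a positive integer.

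This proves Theorem 1 for every pattern except $123$. ∎

## 3. The patterns 321 and 123

Let $x$ be a sequence of distinct positive integers, with running maxima $M_i=\max(x_1,\dots,x_i)$. At a non-record position $i$ we have $M_{i-1}=M_i\ge i$, so the $i-1$ entries already written by $\Phi$ cannot exhaust $\{1,\dots,M_{i-1}\}$. By induction, $\Phi(x)$ has distinct entries and the same running maxima as $x$. Its records increase, and so do its other entries, so it avoids $321$. Its first $r$ entries depend only on $x_1,\dots,x_r$.

*The map $\Phi$ is a bijection $S_n(312)\to S_n(321)$.* To see this, fix the running maxima $M$ of some permutation of length $n$. The permutations with these running maxima are built from left to right. At a record position $i$ one writes $M_i$. At any other position one writes any unused value below $M_i$.

An unused value that is passed over must appear later. So a $321$ has its middle entry at position $i$ exactly when $i$ is a non-record position at which the smallest available value was not chosen. Likewise, a $312$ has its middle entry at position $i$ exactly when $i$ is a non-record position at which the largest available value was not chosen. Hence $M$ belongs to exactly one $321$-avoider and exactly one $312$-avoider, and $\Phi$ sends the latter to the former.

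**Proof of Theorem 1 for 123.** Conjugating $\Phi$ by complementation $\pi\mapsto n+1-\pi$ gives a bijection $S_n(132)\to S_n(123)$ that preserves running minima. Apply it to the uniform $132$-avoiders $\sigma_n$ of Section 2. For each $r$, the minimum of the first $r$ entries still tends to $\infty$ almost surely. ∎

**Proof of Theorem 2.** Take $\sigma_n$ and $\xi$ from Section 2 with $\tau=312$. Then $\Phi(\sigma_n)$ has law $\mu_n^{321}$. Almost surely, for each $r$, the first $r$ entries of $\sigma_n$ eventually equal those of $\xi$. Hence $\Phi(\sigma_n)\to\Phi(\xi)$ almost surely.

Each block $b_m$ with $X_m\ge1$ ends in a non-record, so $\xi$ almost surely has infinitely many non-records. At each of them $\Phi$ writes the least unused integer. Thus $\Phi(\xi)$ is a $321$-avoiding permutation of $\mathbb N$.

Let $G$ be the index of the first $R$-move. It is geometric and independent of $(\gamma_k)$. Put $D_k=(\gamma_k+1)*1$. By (5),
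$$\xi=D_1\oplus\dots\oplus D_{G-1}\oplus x,$$
where $x$ omits the value $1$ because $d_G=1$. It is immediate from the definition that $\Phi$ commutes with $\oplus$. So $\Phi(\xi)=B_1\oplus\dots\oplus B_{G-1}\oplus Z$, with $B_k=\Phi(D_k)$ and $Z=\Phi(x)$.

By Step 1, the indecomposable $312$-avoiders are exactly those ending in $1$. So $D_k$ is uniform among them given its length $|\gamma_k|+1$. Indecomposability depends only on the running maxima, and therefore $B_k$ has the stated law. Finally, $\max(x_1,\dots,x_i)>i$ for all $i$ because $x$ omits $1$. Hence $Z$ is indecomposable. ∎

## 4. A by-product: an error bound

This section is not needed for Theorems 1 and 2. For an analogous approximation of conditioned trees up to a growing height, see Kersting [1, Theorem 5].

**Proposition 3.** *Let $\tau\in S_3$ and $1\le r\le n$. In the couplings above, take the first $r$ entries of the uniform $\tau$-avoider of length $n$, and replace those exceeding $n/2$ by $\infty$. With probability at least $1-7\sqrt{r/n}$, the result equals the first $r$ entries of the limit.*

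For $312$ and $321$ the limit has no infinite entries. In those cases, the laws of the first $r$ entries under $\mu_n^\tau$ and under the limit are therefore within $7\sqrt{r/n}$ in total variation.

*Proof.* Let $K$ be the first $k$ for which the word (4) has length at least $r$. Equivalently, it is the first time the $L$-moves have total size at least $r$. This is a stopping time with $EK\le2r$.

By the table in Step 3, the finite entries of (4) are at most $W_k$. So the asserted equality holds whenever $W_K\le n/2$. The maps of Section 3 carry it over to $321$ and $123$. It remains to bound $P(W_K\ge N)$, where $N=\lceil n/2\rceil$. We may assume $r\le N$, since otherwise the bound is trivial.

Since $u_i=2(i+1)u_{i+1}-2iu_i$, for every integer $a\ge1$ we have
$$E\min(c_1,a)=\sum_{i=0}^{a-1}u_i=2a\,u_a.$$
By the definition of $K$, we have $\sum_{k\le K}\mathbf 1_{\{s_k=L\}}\min(c_k,r)\le2r$. Wald's identity gives $r u_r\,EK\le2r$, that is, $EK\le2/u_r$. Markov's inequality and Wald's identity then give
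$$P(W_K\ge N)\le\frac1N\,E\sum_{k\le K}\min(c_k,N)=2u_N\,EK\le\frac{4u_N}{u_r}.$$
The sequence $(2i+1)u_i^2$ decreases, as its consecutive ratios are $(2i+1)(2i+3)/(2i+2)^2<1$. Therefore
$$\frac{4u_N}{u_r}\le4\sqrt{\frac{2r+1}{2N+1}}\le4\sqrt{\frac{3r}n}\le7\sqrt{\frac rn}.\qquad∎$$
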